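\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{{\cal E}}

\begin{document}

\begin{center}
{\Large\bf Regular Black Holes in Bumblebee-NLED Gravity:\\[2pt] From Timelike Cores to Lorentz-Violating Cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the theory of Li and L\"u, in which bumblebee gravity is coupled to a single nonlinear electrodynamics (NLED), admits regular electric black holes asymptotic to a Lorentz-violating cone. The metric and the bumblebee vector are both real and analytic at the center and, in ingoing coordinates, across both horizons. The norm of the vector is not constant: it runs from a timelike value in the core to its spacelike vacuum value at infinity. We use the standard quartic potential and a prescribed NLED with a Maxwell limit, at large but finite nonminimal coupling. For any compact interval of charges above the extremal one, the solutions exist throughout the interval for an open set of couplings. This set includes theories in which only marginally regular black holes were known. The asymptotic vector generally has a temporal component. By adjusting one coupling, we also obtain regular black holes that approach exactly the purely radial vacuum.
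\end{abstract}

\tableofcontents

\section{Introduction}

A vector field with a nonzero vacuum expectation value offers a simple covariant way to break local Lorentz symmetry \cite{KS,BK}. If this bumblebee vector couples to the Ricci tensor and points in the radial direction, the vacuum is the product of time and a cone, and the Schwarzschild-like black hole approaches this cone at large distance \cite{Casana}. A regular black hole must therefore remove the tip of the cone as well as the mass pole.

In Einstein gravity the mass pole can be removed by nonlinear electrodynamics (NLED), at the price of one relation between mass and charge \cite{ABG,Bronnikov}. Electric solutions are conveniently described with an auxiliary scalar \cite{LLems}. Li and L\"u \cite{LL} coupled this system to bumblebee gravity and solved it for a radial vector of fixed norm. They found black holes that have no mass pole but keep the conical singularity, which they called marginally regular. In Born-Infeld theory they also removed the conical singularity, but the mass and charge were then both fixed and there was no horizon. Counting parameters, they suggested that a regular black hole would need a second NLED sector.

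Later constructions changed the matter content or the topology. Ref.~\cite{LLdark} obtained regular black holes with conical asymptotics by replacing the bumblebee with a dark NLED. Ara\'ujo Filho \cite{AF} found fixed-norm black bounces in bumblebee gravity. These have no center, and they require a phantom scalar and reconstructed matter functions. Planar solutions were studied in \cite{Step}. To our knowledge, no spherical bumblebee black hole with a regular center and a spacelike vacuum expectation value has been constructed.

The main obstacle lies in the vector itself. At a regular center a spherically symmetric vector can only point along time, so its norm cannot be positive there. As for a global monopole \cite{BV}, the field must leave its vacuum manifold in the core. We therefore release the norm and keep both the temporal and radial components. Each of these ingredients has appeared before. Two-component vectors were studied in \cite{XLS,LWWL,ZL}, and their role in horizon regularity was pointed out in \cite{AF,Quad}. Solutions away from the minimum of the potential were explored in \cite{BMW}.

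We show that the central value of the vector supplies the missing parameter, so that no further matter is needed. We obtain two results for the action of \cite{LL}. First, for an open set of couplings there are regular black holes with a continuously adjustable charge. This set contains theories obeying all the coupling constraints of \cite{LL}. Second, with one coupling adjusted to the charge, there are regular black holes asymptotic to precisely the radial vacuum of \cite{Casana,LL}. Both are existence results for the full nonlinear equations.

The paper is organized as follows. In Sec.~\ref{s:theory} we derive the master equations for a running norm. In Sec.~\ref{s:ends} we control their solutions near the center and in the far region. In Sec.~\ref{s:limit} we analyze the system obtained at infinite nonminimal coupling. In Sec.~\ref{s:bh} we combine these results to construct the black holes at finite coupling. We conclude in Sec.~\ref{s:con}.

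\section{Bumblebee-NLED gravity with a running norm}
\label{s:theory}

\subsection{The theory and the regularity conditions}

We take the Lagrangian of \cite{LL},
\begin{align}
{\cal L}=\sqrt{-g}\Big[&R+\xi B^\mu B^\nu R_{\mu\nu}-\tfrac14B_{\mu\nu}B^{\mu\nu}-U-(1-\xi_1X)V(\phi)\nonumber\\
&-\phi^{-1}(1-\gamma_2X-\gamma_4X^2){\cal F}
+\phi^{-1}(\gamma_1+\gamma_3X)(B_\mu F^{\mu\nu})(B^\kappa F_{\kappa\nu})\Big],
\label{lag}
\end{align}
where $X=B^\mu B_\mu$, $B_{\mu\nu}=2\partial_{[\mu}B_{\nu]}$ and ${\cal F}=\frac14F_{\mu\nu}F^{\mu\nu}$. The potentials are the usual quartic one and the NLED family of \cite{LLems,LL}:
\be
U=\lambda(X-b^2)^2,\qquad
V=\frac1{\alpha\nu}\Big[1+\nu\phi-(1+\nu)\phi^{\frac{\nu}{1+\nu}}\Big].
\ee
Here $\lambda$, $b^2$ and $\alpha$ are positive, and $\nu$ is a positive integer. We write $\ell=\xi b^2$, $\Gamma_1=2\gamma_1+\gamma_2$ and $\Gamma_2=2\gamma_3+\gamma_4$. The three constraints imposed in \cite{LL} can be rearranged as
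\be
\xi_1=-\frac{\xi}{2+\ell},\quad
(2+\ell)\Gamma_1+(4+3\ell)b^2\Gamma_2=-\xi,\quad
(2+3\ell)\gamma_2+(4+5\ell)b^2\gamma_4=\xi .
\label{LLc}
\ee
Electric solutions depend on the $\gamma_i$ only through $\Gamma_1$ and $\Gamma_2$, so the last constraint can always be met without affecting them. We do not assume \eqref{LLc} in what follows.

In ingoing coordinates, the static and spherically symmetric ansatz is
\be
ds^2=-h\,dv^2+2N\,dv\,d\rho+r^2d\Omega_2^2,\qquad
B=T\,dv+B_\rho\,d\rho,\qquad A=a\,dv,
\label{ansatz}
\ee
with all functions depending on $\rho$. We set $N=1$ after varying the action. Then
\be
(B^\rho)^2=T^2+hX. \label{real}
\ee

By a \emph{regular black hole} we mean a solution on $0\le\rho<\infty$ with the following properties.
\begin{enumerate}
\item The function $h$ has exactly two zeros, both simple.
\item The metric and $B$ are real and analytic in the chart \eqref{ansatz} for $\rho>0$, and in static Cartesian coordinates at the center $\rho=r=0$.
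\item At infinity $X\to b^2$, and the metric approaches time times a cone.
\end{enumerate}

The radial fixed-norm ansatz, $T=0$ and $X=b^2$, violates the second condition in two ways. By \eqref{real} the vector is imaginary where $h<0$. At a regular center, rotational invariance requires $X\le0$. Indeed, the horizonless regular metrics of \cite{LL} have $\nabla_\mu B^\mu\sim2b/r$.

\subsection{Master equations}

For $N=1$ the curvature terms are
\begin{align}
r^2R&=2-(r^2h')'-2(hrr')'-2hrr'',\nonumber\\
r^2B^\mu B^\nu R_{\mu\nu}&=-\tfrac12X(r^2h')'-2rr''(T^2+hX).
\end{align}
The dependence on $N$ is restored by $d\rho\to N d\rho$. The matter terms reduce to $-\Delta_0V+\Delta_e a'^2/(2\phi)$, with
\be
\Delta_0=1-\xi_1X,\qquad \Delta_e=1-\Gamma_1X-\Gamma_2X^2 .
\ee
The Maxwell equation gives $a'=4Q\phi/(\Delta_er^2)$, where $Q\neq0$ is the electric charge in the normalization of \cite{LL}. We eliminate $a$ by a Legendre transformation and define
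\be
y=1+\xi X,\qquad H=hy+\xi T^2 .
\ee
Up to a total derivative, the reduced Lagrangian is
\be
L=2N+\frac1N\Big[2r'(rH)'+\tfrac12r^2(y'h'+T'^2)\Big]-Nr^2W,
\label{red}
\ee
where $W=U+\Delta_0V+\cE$ and $\cE=8Q^2\phi/(\Delta_er^4)$.

Stationary points of \eqref{red} give solutions of the covariant equations, by symmetric criticality \cite{Palais,FT}. The gauge $g_{\rho\rho}=0$ loses no equation. This is because the freedom $v\to v+v_0(\rho)$ makes the reduced action depend on the two-dimensional metric and vector only through the invariants $(h,N,T,X)$. The one additional requirement is that \eqref{real} have a smooth real square root.

The equation for $\phi$ is algebraic. Its solution is $\phi=z^{1+\nu}$, where
\be
z=\frac{\Delta_0\Delta_er^4}{\Delta_0\Delta_er^4+8\alpha Q^2},\quad
V=\frac{1+\nu z^{\nu+1}-(1+\nu)z^\nu}{\alpha\nu},\quad
\cE=\frac{\Delta_0}{\alpha}z^\nu(1-z).
\ee
Thus $W(y,r)$ is analytic in $r^2$ at $r=0$, and $V,\cE=O(r^{-4})$ at infinity. Since $W$ is stationary in $\phi$, its partial derivatives can be taken at fixed $\phi$. In particular $rW_r=-4\cE$.

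Varying $h$, $T$ and $y$ gives, respectively,
\be
(r^2y')'=-4rr''y,\quad (r^2T')'=-4\xi rr''T,\quad (r^2h')'=-4rr''h-2r^2W_y .
\label{three}
\ee
The second of these was obtained for fixed norm in \cite{AF}. Varying $r$ gives
\[
(r^2H')'+2rr''H-\tfrac12r^2(y'h'+T'^2)+r^2\big(W+\tfrac12rW_r\big)=0 .
\]
With the help of \eqref{three}, this becomes
\be
-\frac{4r''}{r}\big[3hy+\xi(4\xi-1)T^2\big]+3h'y'+(4\xi-1)T'^2=4yW_y-2W-rW_r .
\label{four}
\ee
Finally, varying $N$ gives
\be
2r'(rH)'+\tfrac12r^2(y'h'+T'^2)+r^2W=2. \label{constraint}
\ee
The left side is a first integral of \eqref{three} and \eqref{four}, so it is enough to impose \eqref{constraint} at one point.

As a check, put $X=b^2$ and $T=0$. Then $r''=0$, and the coefficients of $V$ and $\cE$ in \eqref{four} vanish precisely when the first two constraints in \eqref{LLc} hold. Eq.~\eqref{constraint} becomes the first-order metric equation of \cite{LL}.

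\subsection{Large nonminimal coupling}

We trade the couplings for $(\ep,\beta,\mu,c_1,c_2,\sigma)$, defined by
\begin{gather}
\xi=\frac1\ep,\qquad b^2=\ep^2\beta,\qquad \lambda=\frac{\mu^2}{8\ep^2},\nonumber\\
\xi_1=-\frac{2\xi+c_1}{4},\qquad \Gamma_1=-\frac{2\xi-c_2}{4},\qquad \Gamma_2=\frac{(1-\sigma)\xi^2}{8}.
\label{param}
\end{gather}
Since $\ell=\ep\beta$, small $|\ep|$ corresponds to a small conical deformation, of either sign. We rescale the fields as
\be
X=\ep^2\chi,\qquad T=\ep\tau,\qquad \psi=\chi-\beta,\qquad y=1+\ep\chi .
\ee
Without any approximation, \eqref{three} and \eqref{four} become
\be
(r^2\chi')'=r^2yk,\quad (r^2\tau')'=r^2\tau k,\quad r''=-\tfrac14\ep rk,\quad
(r^2h')'=r^2(\ep hk-2W_y),
\label{sys}
\ee
where
\begin{align}
Dk&=\mu^2\psi\big(y-\tfrac14\ep\psi\big)+j-3h'\chi'-(4-\ep)\tau'^2,\qquad
D=3hy+(4-\ep)\tau^2,\label{k}\\
j&=\big[\chi+c_1(1+\tfrac12\ep\chi)\big]V
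+\big[c_2(1+\tfrac12\ep\chi)-\sigma\chi-\tfrac34\ep(\sigma-1)\chi^2\big]\frac{\cE}{\Delta_e}.
\end{align}
The system is analytic in all its parameters, including at $\ep=0$, where $\Delta_0=\Delta_e=1$ and $2W_y=V-\cE$. It is nonsingular wherever $r>0$ and $D>0$. In particular, a zero of $h$ imposes no condition if $\tau\ne0$ there.

The first two constraints in \eqref{LLc} state that both brackets in $j$ vanish at $\chi=\beta$. They therefore fix
\be
c_1=-\beta+O(\ep),\qquad c_2=\sigma\beta+O(\ep). \label{tuned}
\ee

\section{The center and the far region}
\label{s:ends}

\subsection{The center and the horizons}
\label{s:center}

At $\rho=0$ we impose
\be
r=0,\quad r'=h=1,\quad \tau=\tau_0>0,\quad \chi=-\tau_0^2,\quad h'=\tau'=\chi'=0 .
\label{data}
\ee
Then $H(0)=1$, so \eqref{constraint} holds. The constant $\tau_0$ will be our shooting parameter.

In terms of $Y=(r/\rho,h,\chi,\tau)$, the system reads $Y''+2Y'/\rho=G(\rho^2,Y,Y')$, with $G$ analytic and even in $Y'$. Its integral form $Y'(\rho)=\rho\int_0^1s^2G|_{s\rho}\,ds$ is a contraction for holomorphic functions on a small disc. There is therefore a unique solution, which is analytic and even in $\rho$. It depends analytically on $\tau_0$ and the parameters on any compact interval over which it stays nonsingular.

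Since $h$ and $r/\rho$ are even and equal to one at the origin, the metric is analytic there in static Cartesian coordinates, with $dt=dv-d\rho/h$. The vector is
\be
B=\ep\Big(\tau\,dt+\frac{\sqrt P}{h}\,d\rho\Big)
=\ep\Big(\tau\,dv+\frac{\chi}{\tau+\sqrt P}\,d\rho\Big),\qquad P=\tau^2+h\chi .
\ee
The function $P$ is even and vanishes at the origin. Using the first form at the center and the second at the horizons, we see that $B$ is real and analytic everywhere if
\be
P/\rho^2>0\ \ \text{on }[0,\infty),\qquad \tau>0\ \ \text{at the zeros of }h .
\label{adm}
\ee

The electric field vanishes like $\rho^{4\nu+2}$, so $F$ is of class $C^{4\nu+1}$ at the center and analytic elsewhere. As in Einstein-NLED gravity, Gauss's law gives the displacement $\phi^{-1}F$ a Coulomb pole, and the equations for $A$ and $\phi$ are imposed for $\rho>0$.

\subsection{Uniform estimates in the far region}
\label{s:ext}

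For $\mu>0$ the norm has a growing mode at large radius. We detect it with the function
\be
\Phi=r^2\psi\chi' .
\ee
Let $(\alpha,Q,\beta,c_1,c_2,\sigma)$ range over a compact set, let $0\le\mu\le1$, and fix $C_0\ge1$.

\medskip\noindent
\textbf{Lemma.} \emph{There are positive constants $\ep_0,\delta_0,\rho_{\min},C$, independent of $\mu$, with the following property. Suppose that $|\ep|\le\ep_0$ and that at some $\rho_0\ge\rho_{\min}$ we have $|\psi|\le\delta_0$ and
\be
|r/\rho-1|,\ |r'-1|,\ |h-1|<\tfrac1{10},\quad |\tau|<C_0,\quad
\rho^2(|\chi'|+|\tau'|+|h'|)<C_0 .
\label{hyp}
\ee
Then either the solution reaches $\Phi=1$ at a first radius $\rho_*>\rho_0$, where $\Phi'>0$, or it exists for all $\rho\ge\rho_0$ with $\Phi<1$, in which case we put $\rho_*=\infty$. For $\rho_0\le\rho<\rho_*$ we have $h>\frac12$ and
\be
\int_{\rho_0}^{\rho_*}r^2(\chi'^2+\mu^2\psi^2)\le C,\qquad
\int_\rho^{\rho_*}(|\chi'|+|\tau'|+|h'|)\le C\rho^{-1/2}.
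\label{est}
\ee
If $\mu=0$, then $\rho_*=\infty$ and $\rho^2(|\chi'|+|\tau'|+|h'|)+\rho^4|k|\le C$.}

\medskip\noindent
\emph{Proof.} We introduce three combinations whose equations do not contain $k$:
\be
J_1=r^2\Big(\tau'-\frac{\tau\chi'}{y}\Big),\quad
J_2=r^2\Big(yh'+\frac\ep2h\chi'+\frac{\ep(4-\ep)}2\tau\tau'\Big),\quad p=ry^{1/4}.
\ee
From \eqref{sys} one finds
\begin{gather}
J_1'=-\frac{\chi'}{y}J_1-(1-\ep)\frac{\tau}{y^2}\,r^2\chi'^2,\qquad
J_2'=r^2(\cE-\Delta_0V-U),\nonumber\\
p''=-\frac{3\ep^2\chi'^2}{16y^2}\,p ,
\label{good}
\end{gather}
where $U=\ep^2\mu^2\psi^2/8$. Take $\delta_0$ small enough that $|\Phi(\rho_0)|<1$. Consider the maximal interval on which $\Phi<1$ and
\be
\tfrac12<r/\rho<2,\quad \tfrac12<h<2,\quad |\tau|<2C_0,\quad |\psi|<2\delta_0,\quad |J_1|+|J_2|<C_1 .
\label{boot}
\ee
The constant $C_1$ is chosen below. For small $\ep_0$, the functions $y$, $\Delta_0$ and $\Delta_e$ are close to one, and $D\ge1$. Moreover,
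\be
|\tau'|+|h'|\le C'(|\chi'|+r^{-2}),\qquad
|j-3h'\chi'-(4-\ep)\tau'^2|\le C'(\chi'^2+r^{-4}),
\label{aux}
\ee
with $C'$ depending on $C_1$. We have $\Phi'=r^2\chi'^2+r^2\psi yk$. If $\delta_0$ is small relative to $1/C'$, it follows that
\be
\Phi'\ge\tfrac12r^2\chi'^2+c\,\mu^2r^2\psi^2-\tfrac12r^{-2},
\label{Phi}
\ee
where $c>0$ depends only on $C_0$.

Integrating \eqref{Phi} gives the first bound in \eqref{est}, with a constant independent of $C_1$. The Cauchy-Schwarz inequality then gives $\int_\rho|\chi'|\le C\rho^{-1/2}$. By \eqref{good} and Gr\"onwall's inequality, $|J_1|+|J_2|$ has a bound independent of $C_1$. We take $C_1$ to be twice this bound, and then fix $\delta_0$. The second bound in \eqref{est} follows from \eqref{aux}, and \eqref{good} gives $\int|p''|\le C/\rho_0$. For large $\rho_{\min}$, none of the inequalities \eqref{boot} can therefore be saturated.

Next,
\be
|(r^2\chi')'|\le Cr^2(\chi'^2+\mu^2|\psi|+r^{-4}). \label{cont}
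\ee
The right side is integrable on bounded intervals. Hence all first derivatives stay finite, and the solution continues until $\Phi=1$. At such a point $r^2\chi'^2=1/(r\psi)^2\ge1/(2\delta_0r)^2$, so \eqref{Phi} gives $\Phi'>0$. If $\mu=0$, \eqref{cont} bounds $r^2\chi'$ uniformly, and $\Phi$ stays below one for small $\delta_0$. The last assertion then follows from \eqref{aux}. \hfill$\square$

\subsection{Asymptotic structure}
\label{s:asym}

Suppose that $\mu>0$ and $\rho_*=\infty$. By \eqref{est}, the functions $\chi$, $\tau$ and $h$ converge, $\psi\to0$, and $|\psi|$ is integrable. Since $p'$ is bounded, $|r'/r|\le C(\rho^{-1}+|\chi'|)$. Eq.~\eqref{cont} then shows that $\chi''$ is integrable, so $\chi'\to0$. Using \eqref{aux}, we can now write the equation for the norm as
\be
\psi''+q_1(\rho)\psi'-q_2(\rho)\psi=O(\rho^{-4}),\qquad q_1\to0,\quad q_2\ge c\mu^2 .
\ee
The maximum principle, with large multiples of $\pm\rho^{-4}$ as barriers, gives $\psi=O(\rho^{-4})$. Applying the equation on unit intervals gives the same bound for $\psi'$, and hence for $k$. It follows from \eqref{sys} that $r'=n+O(\rho^{-2})$ for some $n>0$, and that $r^2h'$ and $r^2\tau'$ converge with errors $O(\rho^{-1})$.

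At infinity \eqref{constraint} reduces to $n^2H(\infty)=1$. Put $b_t=T(\infty)/\sqrt{h(\infty)}$. After rescaling $t$, we obtain
\begin{gather}
ds^2=-\Big(1-\frac{2m}r+O(r^{-2})\Big)dt^2
+\frac{(1+\ell+\xi b_t^2)\,dr^2}{1-2m/r+O(r^{-2})}+r^2d\Omega_2^2,\nonumber\\
X=b^2+O(r^{-4}),\qquad B_t=b_t+O(r^{-1}).
\label{cone}
\end{gather}
For $b_t=0$ the limit is the radial vacuum of \cite{Casana,LL}. For $b_t\ne0$ it is the two-component generalization of that vacuum \cite{LWWL,ZL}.

\section{The limiting system}
\label{s:limit}

\subsection{Background and first-order equations}
\label{s:bg}

Throughout this section $\ep=\mu=0$. Then $r=\rho$, and $h$ is the regular Einstein-NLED profile of \cite{LLems},
\be
f=1-\frac1{2r}\int_0^r s^2(V+\cE)\,ds=1-\frac{r^2}{6\alpha\nu}+\cdots .
\ee
At infinity $f\simeq1-2m_c/r$, with $m_c\propto|Q|^{3/2}$. The function $(1-f)/|Q|$ is positive, depends only on $r/\sqrt{|Q|}$, and vanishes at both ends. Hence $f$ takes negative values exactly when $|Q|$ exceeds some $Q_{\rm ext}$. Also $(rf)''=r(\cE-V)$, and
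\[
\alpha\nu(V-\cE)=1+2\nu z^{\nu+1}-(1+2\nu)z^\nu
\]
changes sign only once in $0<z<1$. So $f$ has two simple zeros for $|Q|>Q_{\rm ext}$, and one double zero $r_e$ for $|Q|=Q_{\rm ext}$.

The equations for the vector remain nonlinear. Where $\tau>0$, we define
\be
u=\tau'/\tau,\qquad \Pi=r^2(\chi'-u),\qquad K=r^2(3f\chi'+4\tau\tau').
\ee
These quantities vanish at the origin. With $D=3f+4\tau^2$, they obey
\be
K'=r^2j,\qquad \Pi'=r^2u^2,\qquad
u=\frac{K-3f\Pi}{r^2D},\qquad \chi'=\frac{K+4\tau^2\Pi}{r^2D}.
\label{first}
\ee
Since $\Pi\ge0$, we always have
\be
\ln(\tau/\tau_0)\le\chi+\tau_0^2. \label{log}
\ee

We call a limiting solution \emph{tame} if it exists on $[0,\infty)$ with $D>0$ and with $r^2\chi'$ and $r^2\tau'$ bounded. We denote its limits by $\chi_\infty(\tau_0)$ and $\tau_\infty(\tau_0)$. For $\mu=0$, the equations at given $(c_1,c_2,\sigma)$ do not involve $\beta$, so the lemma applies with $\psi$ measured from $\chi_\infty$. It shows that tameness is an open condition on $\tau_0$. It also shows that $\chi$, $\tau$, $r^2\chi'$ and $r^2\tau'$ depend continuously on $\tau_0$, uniformly on $[0,\infty]$.

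We call a tame solution \emph{admissible} if it satisfies \eqref{adm}. If $\chi_\infty>0$, admissibility also persists under small changes of $\tau_0$, because $f\chi>0$ at large $r$.

\subsection{Couplings that admit the fixed-norm branch}
\label{s:A}

We first take $c_1=-\beta$ and $c_2=\sigma\beta$, as in \eqref{tuned}. Then
\be
j=(\beta-\chi)w,\qquad w=\sigma\cE-V .
\ee
Fix a compact interval of charges above $Q_{\rm ext}$. Let $f_*>0$ be such that $f\ge-f_*$ for all of them, and put
\be
\tau_*^2=(1+f_*)(3+2\beta).
\ee
We take $\sigma$ large and $\tau_0\ge\tau_*$. All the estimates below are uniform in the charge.

\paragraph{The inner core.}
Define $r_1$ by $\sigma z(r_1)^\nu=\Lambda\equiv(4\nu+2)(4\nu+3)$, so that $r_1\to0$ as $\sigma\to\infty$. Since
\[
\alpha V=(1+\nu)\int_z^1s^{\nu-1}(1-s)\,ds\le2(1-z),
\]
we have $w>0$ for $r\ge r_1$. On $[0,r_1]$ we have
\be
\alpha w=\Lambda(r/r_1)^{4\nu}-1/\nu+o(1).
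\ee
Here and below, $o(1)$ tends to zero as $\sigma\to\infty$, uniformly in $r\le r_1$ and $\tau_0\ge\tau_*$.

Suppose that $|\ln(\tau/\tau_0)|\le1$, $|\chi+\tau_0^2|\le1$ and $\Pi\le r^3$, as is the case near the origin. Then \eqref{first} gives $|K|\le C\tau_0^2r^3$, $|u|+|\chi'|\le Cr$ and $\Pi\le Cr^5$, with $C$ independent of $\sigma$ and $\tau_0$. For small $r_1$ these bounds improve the assumed ones, so they hold on all of $[0,r_1]$. Substituting them back into \eqref{first}, we find
\begin{align}
K&=\frac{(\beta+\tau_0^2)r^3}{\alpha}\Big[(4\nu+2)(r/r_1)^{4\nu}-\frac1{3\nu}+o(1)\Big],\nonumber\\
\ln\frac{\tau}{\tau_0},\ \ \chi+\tau_0^2&=\frac{\kappa r^2}{\alpha}\Big[(r/r_1)^{4\nu}-\frac1{6\nu}+o(1)\Big],\qquad
\kappa=\frac{\beta+\tau_0^2}{3+4\tau_0^2}.
\end{align}
We have $\kappa(2\tau_0^2+1)<\frac12(\beta+\tau_0^2)\le\frac34\tau_0^2$. Therefore, on $[0,r_1]$,
\be
P=\tau_0^2(1-f)+(\tau^2-\tau_0^2)+f(\chi+\tau_0^2)
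\ge\frac{\tau_0^2r^2}{6\alpha\nu}\Big[\frac14-o(1)\Big].
\label{Pin}
\ee
At $r=r_1$ we also obtain $\tau>\tau_0$, $-\tau_0^2<\chi<0$ and $0<\Pi<K/18$.

\paragraph{Through the horizons.}
For $r\ge r_1$, the function $K$ increases as long as $\chi<\beta$. If in addition $\Pi\le K/6$, then
\be
\tfrac12K\le K-3f\Pi\le(1+\tfrac12f_*)K. \label{sand}
\ee
Hence $\tau$ and $\chi$ increase, and $D\ge4\tau^2-3f_*\ge3\tau^2$. Integrating $\Pi'=u(K-3f\Pi)/D$ gives
\be
\Pi(r)-\Pi(r_1)\le(1+\tfrac12f_*)K(r)\int\frac{d\tau}{3\tau^3}
\le\frac{(1+\frac12f_*)K(r)}{6\tau_0^2}\le\frac{K(r)}{18}.
\label{Pibound}
\ee
Thus $\Pi\le K/9$, and the assumption $\Pi\le K/6$ cannot fail. In this range $P>0$. Where $f\ge0$, this follows from $\tau>\tau_0$, $\chi>-\tau_0^2$ and $f\le1$. Where $f<0$, it follows from $P\ge\tau_0^2-f_*\beta$.

Since $r^2w$ is integrable, $K\le C_\sigma\tau_0^2$ with $C_\sigma$ independent of $\tau_0$. Eqs.~\eqref{sand} and \eqref{Pibound} then give $0<u\le\chi'\le C'_\sigma/r^2$. There are therefore only two possibilities. Either $\chi$ crosses $\beta$ transversally at a finite radius, or the solution is admissible with $\chi<\beta$ everywhere. The increase of $\chi$ is bounded independently of $\tau_0$. So the second case occurs for all large $\tau_0$, with $\chi_\infty<\beta$.

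\paragraph{Reaching the vacuum value.}
We claim that the first case occurs for $\tau_0=\tau_*$ when $\sigma$ is large. Otherwise \eqref{log} bounds $D$ by a constant $D_*$ independent of $\sigma$. Fix radii $0<r_2<r_3$ independent of $\sigma$. Once $r_1<r_2$, monotonicity gives
\be
K(r_3)\ge\big(\beta-\chi(r_3)\big)\int_{r_2}^{r_3}r^2w\,dr,\qquad
\beta-\chi(r_3)\ge\int_{r_3}^\infty u\,dr\ge\frac{K(r_3)}{2D_*r_3}.
\ee
Together these require $\int_{r_2}^{r_3}r^2w\,dr\le2D_*r_3$, which is false for large $\sigma$.

The set of $\tau_0\ge\tau_*$ for which $\chi$ crosses $\beta$ is thus nonempty, relatively open and bounded. Let $\tau_1$ be its supremum. All $\tau_0\ge\tau_1$ are admissible, and continuity gives $\chi_\infty(\tau_1)=\beta$. The solution at $\tau_1$ has $r^2\chi'\ge\Pi(r_1)>0$ on $[r_1,\infty)$. Nearby solutions are therefore admissible and have $\chi'>0$ there, so those that cross $\beta$ have $\chi_\infty>\beta$. We conclude that there is an interval $I=[\tau_-,\tau_+]$ of admissible solutions with
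\be
\chi_\infty(\tau_-)>\beta>\chi_\infty(\tau_+). \label{IA}
\ee

\subsection{Solutions with a decaying temporal component}
\label{s:B}

To reach the radial vacuum we need $\tau_\infty$ to change sign. We now take $\nu=1$, $Q=Q_{\rm ext}$, $c_2=\sigma=0$ and $0<\tau_0^2\le c_1\le1$. Then $0\le f\le1$ and
\be
j=(c_1+\chi)V .
\ee
As long as $\tau>0$, \eqref{first} shows that $K$ and $\chi$ are nondecreasing. We call $\tau_0$ \emph{good} if the solution exists on $[0,\infty)$ with $\tau>0$ and $\chi\le1$. The value $\tau_0=\sqrt{c_1}$ gives a constant solution, so it is good.

\paragraph{Bounds on good solutions.}
The constants in this paragraph are independent of $\tau_0$ and $c_1$. We have $0\le K\le C\min(r^3,1)$ and $2(\tau^2)'\le K/r^2$, so $\tau$ and $D$ are bounded above.

For $r\ge2r_e$, the function $f$ is bounded away from zero. Once $\Pi$ is large there, it obeys $\Pi'\ge c\Pi^2/r^2$. This leads to blow-up unless $\Pi\le Cr$, so that bound holds. In the same range
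\[
(\tau\Pi)'=r^2\tau'\chi'\le\frac{\tau K}{D}\chi'\le C\chi' .
\]
Hence $\tau\Pi\le C$, and \eqref{first} gives $r^2(|\chi'|+|\tau'|)\le C$ for $r\ge2r_e$. Good solutions are thus tame.

On a fixed neighborhood of the origin, \eqref{first} gives $|u|\le Cr$ and $\Pi\le Cr^5$. Together with the bound on $\Pi=\int r^2u^2$, this bounds $u$ and $\chi'$ in $L^2$ on every bounded interval. So $\tau/\tau_0$ is bounded above and below on such intervals. In particular, a positive limit of good values is good.

\paragraph{Small central values.}
Consider a sequence of good solutions with $\tau_0\to0$ and $c_1\to\bar c$. Locally, $\tau\tau'=\tau^2u\to0$ in $L^2$. Along a subsequence, $\chi$ converges locally uniformly to a function $\bar\chi\ge0$ that satisfies
\be
3r^2f\bar\chi'=\int_0^rs^2(\bar c+\bar\chi)V\,ds,\qquad \bar\chi'\in L^2_{\rm loc}.
\ee
Since $f$ has a double zero at $r_e$, the right side must vanish there. This forces $\bar c=0$, and $\bar\chi=0$ on $[0,r_e]$.

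For $r>r_e$ we then have $3(r^2f\bar\chi')'=r^2V\bar\chi$. Since $f''(r_e)=\cE-V$, the Frobenius exponents $\omega$ at $r_e$ obey
\be
\omega(\omega+1)=\frac{2V}{3(\cE-V)}\Big|_{r_e}=\frac{2}{3(x_e^4-1)},\qquad x^4\equiv\frac{r^4}{8\alpha Q^2}.
\ee
We claim that $x_e^4>2$. The condition $f'=0$ says that $x^2/(1+x^4)$ equals its own average over $[0,x]$. This is impossible for $x\le1$, where the function is increasing. For $1\le x^4\le2$, the average is at most $\frac12-\frac1{6x}<\frac25$, whereas the function is at least $\sqrt2/3$. The claim follows.

One exponent therefore lies in $(0,\frac12)$, and the other is below $-1$. No nonzero solution has a square-integrable derivative at $r_e$, so $\bar\chi\equiv0$. This has two consequences. For fixed $c_1>0$, the good values are bounded away from zero. And, by the uniform bound on $r^2\chi'$, all good solutions have $\chi_\infty<1$ if $c_1$ is small. We fix such a value of $c_1$.

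\paragraph{Reality of the vector.}
Let $\tau_0<\sqrt{c_1}$ be good, so that $u>0$ for small $r>0$. While $u>0$ and $\chi\le0$, Eqs.~\eqref{first} and \eqref{log} give
\be
\Pi\le\frac{K}{4\tau_0^2}\ln\frac{\tau}{\tau_0}\le\frac K4 .
\ee
Then $K-3f\Pi\ge K/4$, so $u$ stays positive throughout the region $\chi\le0$. In that region $P\ge\tau_0^2(1-f)$, and elsewhere $P\ge\tau^2$. The solution is therefore admissible. The same argument shows that $\tau_\infty=0$ implies $\chi_\infty>0$.

\paragraph{The change of sign.}
Let $[\tau_c,\sqrt{c_1}]$ be the connected component of the good set that contains $\sqrt{c_1}$. We have shown that $\tau_c>0$. There are values approaching $\tau_c$ from below that are not good. By continuity they are tame with $\chi<1$, so for each of them $\tau$ has a zero. These zeros must escape to infinity, and hence $\tau_\infty(\tau_c)=0$.

In the variable $1/r$, the equation for $\tau$ is linear, with the bounded coefficient $r^4k$. Since $\tau$ is positive and tends to zero, uniqueness implies $\lim r^2\tau'<0$ at $\tau_c$. Nearby solutions are then strictly decreasing at large $r$, and those with a zero have $\tau_\infty<0$. We choose $\tau_-$ among them.

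Let $\tau_2$ be the infimum of the values above $\tau_c$ that have $\tau_\infty>0$, and choose $\tau_+$ to be such a value close to $\tau_2$. On $[\tau_c,\tau_2]$ we have $\tau_\infty=0$, and so $\chi_\infty>0$. We thus obtain an interval $I=[\tau_-,\tau_+]$ of admissible solutions with
\be
\chi_\infty>0\ \text{ on } I,\qquad \tau_\infty(\tau_-)<0<\tau_\infty(\tau_+). \label{IB}
\ee

\section{Regular black holes}
\label{s:bh}

We now return to $\ep\ne0$ and $\mu>0$. Let $I$ be either of the intervals found in Sec.~\ref{s:limit}. Since $I$ is compact, there is a $C_0$ for which all its limiting solutions satisfy \eqref{hyp} at all large radii. We take the corresponding constants of the lemma and a small $\delta\le\delta_0/2$. We then choose $\rho_0$ so large that $C\rho_0^{-1/2}<\delta/2$ and
\be
|\chi(\rho_0)-\chi_\infty(\tau_0)|<\delta/4,\qquad |\tau(\rho_0)-\tau_\infty(\tau_0)|<\delta/4
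\qquad(\tau_0\in I).
\label{match}
\ee
Here $\chi_\infty$ and $\tau_\infty$ always refer to the limiting system.

By Sec.~\ref{s:center}, the inequalities \eqref{hyp} and \eqref{match} remain true for the full system when all the parameters, including $Q$, lie in a small neighborhood of their limiting values. So do the conditions $D>0$ and \eqref{adm} on $[0,\rho_0]$. By \eqref{est}, neither $\chi$ nor $\tau$ changes by as much as $\delta/2$ between $\rho_0$ and $\rho_*$.

We say that a solution \emph{exits upward} or \emph{downward} if $\rho_*<\infty$ and $\psi(\rho_*)$ is positive or negative, respectively. Both conditions are open, because $\Phi'(\rho_*)>0$. If $3\delta/4\le|\psi(\rho_0)|\le\delta_0$, then $|\psi|\ge\delta/4$ up to $\rho_*$. Since $\mu>0$, the first bound in \eqref{est} then forces an exit, with the sign of $\psi(\rho_0)$.

\subsection{Black holes with a free charge}

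We use the interval \eqref{IA}, and take $2\delta$ smaller than both $\beta$ and $|\chi_\infty(\tau_\pm)-\beta|$. There is a closed subinterval of $I$ on which $|\psi(\rho_0)|\le\delta$, and at whose ends $\psi(\rho_0)=\pm\delta$. The upward and downward exit sets in this subinterval are open, disjoint and nonempty. They cannot cover it, so some $\tau_0$ has $\rho_*=\infty$.

This solution has the asymptotic form \eqref{cone}. For $\rho\ge\rho_0$ it has $h>\frac12$ and $\chi>0$, so \eqref{adm} holds globally. On $[0,\rho_0]$, the function $h$ is $C^1$-close to $f$, so it has exactly two simple zeros. The solution is therefore a regular black hole. Covering the interval of charges by finitely many neighborhoods, we arrive at our first result.

\medskip\noindent
\textbf{Theorem 1.} \emph{Fix $\alpha,\beta>0$, a positive integer $\nu$, a compact interval of charges above $Q_{\rm ext}$, and a sufficiently large $\sigma$. Consider the point with these values of $(\alpha,\beta,\sigma)$ and with
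\[
(\ep,\mu,c_1,c_2)=(0,0,-\beta,\sigma\beta).
\]
It has a neighborhood in which every theory \eqref{lag}, \eqref{param} with $\ep\neq0$ and $\mu>0$ admits a regular black hole with asymptotics \eqref{cone}, for every charge in the interval.}

\medskip
By \eqref{tuned}, this open set of theories includes those that satisfy the constraints \eqref{LLc} at large $|\xi|$, of either sign. In these theories the regular black holes coexist with the marginally regular ones of \cite{LL}. Any given $\lambda>0$ is allowed, since $\mu^2=8\lambda/\xi^2$. The constant $b_t$ is determined by the solution and may vary with $Q$.

The mass parameter follows from \eqref{good} and \eqref{est}. As $\ep\to0$, these give $r/\rho\to1$ and $J_2\to r^2f'$ uniformly, while $J_1$ stays bounded. Hence $h\to f$ uniformly, and $m\to m_c(Q)>0$.

\subsection{Black holes in the radial vacuum}

We now use the interval \eqref{IB}, and take $4\delta$ smaller than both $\min_I\chi_\infty$ and $|\tau_\infty(\tau_\pm)|$. We treat $\beta$ as a second shooting parameter, setting
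\be
\beta=\chi_\infty(\tau_0)+s\delta>0,\qquad (\tau_0,s)\in I\times[-1,1].
\ee
By \eqref{match} we have $|\psi(\rho_0)+s\delta|<\delta/4$, so the lemma applies on the whole rectangle. The side $s=-1$ exits upward and the side $s=1$ exits downward. The set $\Sigma$ of points that do not exit is therefore closed and nonempty.

Let $G_1$ be the distance to $\Sigma$, taken with the sign of the exit. It is continuous and has opposite signs on the sides $s=\pm1$.

On $\Sigma$, the uniform tail estimate in \eqref{est} shows that $\tau(\infty)$ is continuous. It differs from $\tau_\infty(\tau_0)$ by at most $3\delta/4$. By Tietze's theorem it extends to a continuous function $G_2$ on the rectangle with the same bound. Then $G_2$ has opposite signs on the sides $\tau_0=\tau_\pm$.

The Poincar\'e-Miranda theorem states that two continuous functions with these sign properties have a common zero. At that point $\rho_*=\infty$ and $\tau(\infty)=0$. Condition \eqref{adm} holds as before. For a fixed $Q$ slightly above $Q_{\rm ext}$, the function $h$ has exactly two simple zeros once $\ep$ is small. This gives our second result.

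\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\nu=1$ and $c_2=\sigma=0$, and fix a sufficiently small $c_1>0$. Let $Q>Q_{\rm ext}$ be sufficiently close to $Q_{\rm ext}$. For all sufficiently small $\ep\ne0$ and $\mu>0$, there is a value $b^2>0$ for which the theory \eqref{lag}, \eqref{param} admits a regular black hole of charge $Q$ asymptotic to}
\be
ds^2=-dt^2+(1+\ell)\,dr^2+r^2d\Omega_2^2,\qquad B=\pm b\sqrt{1+\ell}\,dr .
\ee

These couplings do not obey \eqref{LLc}, which is needed only when the norm is constant. The amount of tuning is the same as for the horizonless solutions of \cite{LL}: both the mass and the charge are tied to the couplings.

\section{Conclusion}
\label{s:con}

We have shown that bumblebee gravity with a single NLED sector contains black holes that are free of both the mass pole and the conical singularity. Their curvature invariants are bounded, and the vector is regular together with the metric. The norm must run in any such solution, and its central value is the parameter that the fixed-norm ansatz lacks. It is fixed by removing the growing mode at infinity, while the horizons impose no condition because $D>0$. The charge then remains free, as it does for regular black holes in Einstein-NLED gravity. Requiring a purely radial vector at infinity costs one further condition.

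The results have several limitations. The solutions are not given in closed form. The proof requires large $|\xi|$, hence small $|\ell|$, and it provides neither numerical thresholds nor uniqueness. The mass is not independent of the charge. The vector is regular on the ingoing region, which contains the exterior, the future event horizon, the trapped region, one inner horizon and the center. As in \cite{AF}, it cannot extend smoothly to a bifurcation sphere, since $T\ne0$ on the horizons. We have not studied stability or the first law, and both are natural next questions.

\end{document}
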